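\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Jc}{J_{\mathrm{cyl}}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\ind}{ind}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[The Gromov width of $\CP^2\setminus T_{a,b,c}$]
{The Gromov width of the complement of the exotic Lagrangian tori $T_{a,b,c}$ in $\CP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

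\begin{abstract}
We compute the Gromov width of the complement of each of Vianna's monotone Lagrangian tori $T_{a,b,c}\subset\CP^2$. If the complex line has area $1$ and $a$ is the smallest entry of the Markov triple $(a,b,c)$, the width is $\frac13(1+a^{-2})$. This replaces the lower bound $\frac13$ of Lee, Oh and Vianna by an exact formula, and proves their conjecture that the infimum over all triples is $\frac13$. The width is unchanged if the boundary divisor of the almost toric fibration is removed as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Markov triple is a solution in positive integers of
\begin{equation}\label{eq:markov}
a^2+b^2+c^2=3abc .
\end{equation}
We write $\mathfrak M$ for the set of these triples. Vianna \cite{Vi14,Vi16} attached to each of them a monotone Lagrangian torus $T_{a,b,c}\subset\CP^2$, the central fibre of an almost toric fibration, and proved that different unordered triples give different Hamiltonian isotopy classes.

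This paper is about the amount of room that these tori leave in $\CP^2$. For a compact subset $L$ of a symplectic four-manifold $M$, the \emph{relative Gromov area} of \cite{LOV} is the Gromov width of the complement,
\[
c_G(M;L)=\sup\{\pi r^2\mid B^4(r)\text{ embeds symplectically into }M\setminus L\}.
\]
We scale the Fubini--Study form $\omega$ so that a line has area $1$. To compare with \cite{LOV}, multiply all areas by $2\pi$.

The main theorem of Lee, Oh and Vianna \cite[Theorem 1.4]{LOV} is the estimate
\begin{equation}\label{eq:LOV}
\inf_{(a,b,c)\in\mathfrak M}c_G(\CP^2;T_{a,b,c})\ge\frac13 .
\end{equation}
They conjectured that it is an equality \cite[Conjecture 4.2]{LOV}, and they asked for the individual values.

\begin{ques}[{\cite[Problem 1.5]{LOV}}]\label{q:main}
What is $c_G(\CP^2;T_{a,b,c})$ for a given Markov triple?
\end{ques}

For the Clifford torus $T_{1,1,1}$ the answer is $\frac23$, by Biran and Cornea \cite[Corollary 1.2.5]{BC09}; Faisal \cite{Fa26} obtains the corresponding upper bound for all monotone toric fibres. The closest work involving other triples concerns singular Lagrangians. Extending Biran's theorem on $\R P^2$ \cite{Bi01}, Brendel and Schlenk \cite{BS22} showed that the complement of the three pinwheels of a triple $a\le b\le c$ has width $ab/c$. Further results on pinwheels and on skeleta are in \cite{ABEHS,Ga26}. A ball that avoids $T_{a,b,c}$ may still meet the pinwheels, so these results give no upper bound in Question \ref{q:main}.

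We answer the question for every triple.

\begin{thm}\label{thm:main}
For every Markov triple $(a,b,c)$,
\[
c_G(\CP^2;T_{a,b,c})=\frac13\left(1+\frac1{\min(a,b,c)^2}\right).
\]
\end{thm}

Thus the width is $\frac23$, $\frac5{12}$, $\frac{26}{75}$, $\frac{170}{507},\dots$ when the smallest entry is $1,2,5,13,\dots$, whatever the other two entries are. In particular it has no limit as $a+b+c\to\infty$. The smallest entry is unbounded on $\mathfrak M$, so the conjectured equality follows.

\begin{cor}\label{cor:inf}
Equality holds in \eqref{eq:LOV}, and the infimum is not attained. A symplectic ball of capacity $\lambda>\frac13$ in $\CP^2$ meets every Hamiltonian image of every torus $T_{a,b,c}$ with $\min(a,b,c)^2>1/(3\lambda-1)$.
\end{cor}

Consequently, however the representatives $T_{a,b,c}$ are chosen, no ball of capacity above $\frac13$ misses all of them. The construction in \cite[Section 5]{LOV} does this for any capacity below $\frac13$, so it is optimal.

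Let $D\subset\CP^2$ be the symplectic torus lying over the boundary of the almost toric base. In \cite[Theorem 7.1]{LOV} it is shown that $c_G(\CP^2\setminus D;T_{a,b,c})\ge\frac27$. Our balls avoid $D$, which gives the exact value here too.

\begin{thm}\label{thm:divisor}
For every Markov triple, $c_G(\CP^2\setminus D;T_{a,b,c})=c_G(\CP^2;T_{a,b,c})$.
\end{thm}

The lower bound combines two known tools: Traynor's embedding of a ball over a triangle \cite{Tr95}, and the observation, used in \cite[Sections 5 and 6]{LOV}, that mutations can be performed arbitrarily close to the monotone fibre. In general the optimal triangle does not fit in the base diagram of $(a,b,c)$, and we find it in the diagram of another triple.

The upper bound is the main part of the paper. Given a ball of capacity above $\frac13$, we blow it up and stretch the neck along the torus, following closed curves of large degree and genus through many points near the torus. An index count forces the part of the limit outside the torus to consist of mutually disjoint curves of Maslov index two. Minkowski's inequality for mixed areas shows that three of them reproduce the edges of the base diagram. A fourth meets the exceptional sphere $m\ge1$ times. Its disjointness from the other three gives a Diophantine equation, which forces $m\ge\min(a,b,c)^2$, and positivity of its area then gives the bound. Neck stretching along flat tori is used as in \cite{CM18,DGI16,HK24}. The index count adapts Hutchings' ECH index and his treatment of multiple covers \cite{Hu14,Hu16}, although embedded contact homology itself is not needed.

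Section \ref{sec:review} recalls the tori, and Section \ref{sec:lower} constructs the balls. Section \ref{sec:curves} sets up the intersection theory used in Section \ref{sec:upper} to prove the upper bound. Section \ref{sec:discussion} lists some remaining questions.

\section{Review of the tori $T_{a,b,c}$}\label{sec:review}

The facts in this section are from \cite{Sy03,Vi16}; see also \cite{Ev23}, \cite[Section 2]{LOV} and \cite[Section 2]{BS22}.

\subsection{Base diagrams}

For each Markov triple, $\CP^2$ has an almost toric fibration whose base diagram is a triangle
\begin{equation}\label{eq:Delta}
\Delta=\Delta_{a,b,c}=\{p\mid \langle p,v_i\rangle\le\tfrac13,\ i=1,2,3\}
\end{equation}
of area $\frac12$, where the $v_i$ are primitive lattice vectors. The vertices can be labelled $V_a,V_b,V_c$ so that, for each entry $r$ of the triple, the edge opposite to $V_r$ has affine length $r^2/(abc)$, and the normals of the two edges through $V_r$ satisfy
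\begin{equation}\label{eq:det}
|\det(v_i,v_j)|=r^2 .
\end{equation}
If $\ell_i$ is the affine length of the edge with normal $v_i$, then
\begin{equation}\label{eq:lengths}
\sum\ell_iv_i=0,\qquad\sum\ell_i=3 .
\end{equation}
Each open segment from the origin to a vertex carries one node, which is joined to that vertex by a cut. Away from the cuts the fibration is toric.

The torus $T_{a,b,c}$ is the fibre over the origin. We write $c_1(\beta)\in\Z$ for half the Maslov index of a relative class $\beta$. Monotonicity then reads
\begin{equation}\label{eq:monotone}
\omega(\beta)=\tfrac13c_1(\beta),\qquad\beta\in H_2(\CP^2,T_{a,b,c}).
\end{equation}

\subsection{Nodal slides and mutations}\label{subsec:slides}

A nodal slide moves a node along its eigenline. It preserves the symplectomorphism type of the total space, and it changes the integral affine base only along the path of the node. As long as the node stays in its open segment, $(\CP^2,T_{a,b,c},D)$ is unchanged up to symplectomorphism. If the node of $V_c$ is slid across the origin, by however small an amount, the new base has the diagram $\Delta_{a,b,3ab-c}$, and the new central fibre is $T_{a,b,3ab-c}$. This is the mutation at $c$. Redrawing the diagram after the slide is only a change of affine chart.

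\section{Large balls in the complement of $T_{a,b,c}$}\label{sec:lower}

Put $\lambda_a=\frac13(1+a^{-2})$.

\subsection{Balls over sheared triangles}

The following form of Traynor's construction is well known. The shear need not be integral.

\begin{lem}\label{lem:traynor}
Let $\lambda>0$, $\kappa\in\R$ and
$\Theta=\{p_1>0,\ \kappa p_1<p_2<\kappa p_1+\lambda-p_1\}$.
Every ball of capacity less than $\lambda$ embeds symplectically into $(\Theta\times\R^2/\Z^2,\sum dp_i\wedge d\theta_i)$.
\end{lem}

\begin{proof}
Such a ball embeds into $\{y_1,y_2>0,\ y_1+y_2<\lambda\}\times(0,1)^2$ by \cite{Tr95}; see also \cite{Sch05}. The map
\[
(y,\vartheta)\mapsto(y_1,\ y_2+\kappa y_1,\ \vartheta_1-\kappa\vartheta_2,\ \vartheta_2)
\]
is symplectic, and it remains injective on this set when the last two coordinates are reduced modulo $\Z$.
\end{proof}

\subsection{Choice of the diagram}

\begin{lem}\label{lem:branch}
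Let $a$ be an entry of a Markov triple. Mutations at the other two entries lead to a triple $(a,b,c)$, not necessarily increasing, with
\begin{equation}\label{eq:fit}
\lambda_a\le\frac{ab}c\le\frac1{\lambda_a}.
\end{equation}
\end{lem}

\begin{proof}
Among all triples reached by such mutations, let $b$ be the least number that occurs as one of the other two entries. Let $c'\le c$ be the two numbers completing $(a,b)$ to a Markov triple. Then
\[
c+c'=3ab,\qquad cc'=a^2+b^2,\qquad c'\ge b .
\]
If $a\ge3$, then $1\ge c'/c>1/(3a)\ge a^{-2}$. Hence $ab/c=\frac13(1+c'/c)$ lies in $[\lambda_a,\frac23]$, which gives \eqref{eq:fit}.

If $a\le2$, then $a^2+b^2=cc'\ge\frac32ab^2$ forces $b=1$, so the triple $(a,1,1)$ is reached. It satisfies \eqref{eq:fit}, because $\frac23\le1\le\frac32$ and $\frac5{12}\le2\le\frac{12}5$.
\end{proof}

\begin{prop}\label{prop:lower}
If $a$ is an entry of the Markov triple $\mathfrak m$, then $c_G(\CP^2\setminus D;T_{\mathfrak m})\ge\lambda_a$.
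\end{prop}

\begin{proof}
Let $(a,b,c)$ be obtained from $\mathfrak m$ as in Lemma \ref{lem:branch}. On $\Delta_{a,b,c}$, let $s_1$ and $s_2$ be the affine distances to the edges $V_aV_b$ and $V_aV_c$. In these coordinates
\[
V_a=(0,0),\qquad V_c=(ab/c,0),\qquad V_b=(0,ac/b),
\]
and the centre of the diagram is $O=(\frac13,\frac13)$. Consider the open triangle
\[
\Theta=\{s_1>0,\ s_2>0,\ s_1+a^{-2}s_2<\lambda_a\}.
\]
Its vertices are $V_a$, $(\lambda_a,0)$ and $(0,a^2\lambda_a)$, so \eqref{eq:fit} says that $\Theta\subset\Delta_{a,b,c}$. The points $O,V_b,V_c$ all satisfy $s_1+a^{-2}s_2\ge\lambda_a$. Hence $\Theta$ is disjoint from the segments $OV_b$ and $OV_c$.

By \eqref{eq:det}, the side of $\Theta$ on $\{s_1=0\}$ has affine length $\lambda_a$. The opposite vertex is at affine distance $\lambda_a$ from it. So in suitable integral affine coordinates with $p_1=s_1$, the triangle $\Theta$ has the form in Lemma \ref{lem:traynor}, with $\lambda=\lambda_a$.

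Fix $\lambda<\lambda_a$, and let $\Theta'\subset\Theta$ be the closed triangle obtained by shrinking $\overline\Theta$ by the factor $\lambda/\lambda_a$ about an interior point. Slide the node of $V_a$ so close to $V_a$ that its cut misses $\Theta'$. Slide the other two nodes into a small disc about $O$ that misses $\Theta'$. The mutations leading back to $\mathfrak m$ involve only these two nodes, so by Subsection \ref{subsec:slides} they can be performed by slides inside this disc.

The resulting fibration has central fibre $T_{\mathfrak m}$. Its base still contains $\Theta'$, with the same integral affine structure, as a set of regular values disjoint from $O$ and from the boundary. Action-angle coordinates over $\Theta'$ and Lemma \ref{lem:traynor} give balls of every capacity below $\lambda$ in the complement of $T_{\mathfrak m}\cup D$.
\end{proof}

\section{Punctured curves in the complement of $T_{a,b,c}$}\label{sec:curves}

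From now on $L=T_{a,b,c}$ and $\Delta=\Delta_{a,b,c}$. After a linear change of coordinates of determinant one, we may assume that $\Delta$ is an \emph{equilateral} triangle in the Euclidean plane. The angle coordinates $\theta$ then take values in $\R^2/\Gamma$, where $\Gamma=H_1(L)$ is a lattice of covolume one containing the $v_i$. This gives $L$ a flat metric. Action-angle coordinates identify a small neighbourhood $U$ of $L$ with $\{|p|<\varepsilon\}\subset T^*L$.

\subsection{Almost complex structures and curves}

Write $p=e^\rho(\cos\varphi,\sin\varphi)$. Then $T^*L\setminus L$ is the symplectization $\R\times Y$ of the unit cotangent bundle $Y$, with contact form $\alpha=\cos\varphi\,d\theta_1+\sin\varphi\,d\theta_2$. For each primitive $v\in\Gamma$ there is one Morse--Bott circle of simple Reeb orbits, namely the lifts of the geodesics in the class $v$. Every closed orbit covers one of these. We use the cylindrical almost complex structure
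\[
\Jc\,\partial_{p_i}=|p|^{-1}\partial_{\theta_i}.
\]

Let $X$ be $\CP^2$ or a one-point symplectic blow-up of it performed outside $U$. We consider three kinds of target:
\begin{itemize}
\item $X\setminus L$, with a compatible $J$ equal to $\Jc$ on $U\setminus L$ (we call such a $J$ \emph{admissible});
\item $\R\times Y$, with $\Jc$;
\item $T^*L$, with a compatible structure equal to $\Jc$ on $\{|p|\ge1\}$.
\end{itemize}
A \emph{curve} is a nonconstant, connected, asymptotically cylindrical holomorphic curve in one of these, possibly without punctures. Every curve covers a simple one. For a curve $C$, let $g$ be its genus, $s_\pm$ its numbers of positive and negative punctures, and $n_\pm\ge s_\pm$ the total covering multiplicities of its positive and negative asymptotic orbits.

The vector field $\partial_\varphi$ trivializes $\ker\alpha$. Let $c_1(C)$ be the relative first Chern number in this trivialization. It vanishes in $\R\times Y$ and in $T^*L$. A curve in $X\setminus L$ defines a class in $H_2(X,L)$, and $c_1(C)$ is half the Maslov index of this class \cite[Section 3]{DGI16}.

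\subsection{Intersection numbers}

Let $C\cdot C'$ be the relative intersection number in the same trivialization, denoted by $Q_\tau$ in \cite{Hu14}. It counts the intersections of $C$ with a copy of $C'$ whose ends are pushed off along $\partial_\varphi$. It is symmetric and multiplicative under covers, and we extend it bilinearly. When the levels of a building are glued to a closed surface, the numbers $c_1$ and the self-intersection numbers of the levels add up to those of the closed surface.

The next lemma is the standard intersection theory of punctured curves, specialized to the flat torus.

\begin{lem}\label{lem:adj}
Let $C,C'$ be simple curves in the same target.
\begin{enumerate}
\item If their images differ, then $C\cdot C'\ge0$.
\item $C\cdot C\ge c_1(C)+2g-2+s_++n_-$, and the inequality is strict if $C$ is not embedded.
\item With the asymptotic orbits free to move in their families, the Fredholm index is $\ind C=2c_1(C)+2g-2+2s_++s_-$.
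\end{enumerate}
\end{lem}

\begin{proof}
In the frame $(\partial_\varphi,\Jc\partial_\varphi)$, the asymptotic operator of an orbit of period $T$ is $\zeta\mapsto-i\dot\zeta-\operatorname{Re}\zeta$, acting on maps $\R/T\Z\to\C$. The constants $1$ and $i$ are eigenfunctions, with eigenvalues $-1$ and $0$. The winding number of an eigenfunction is monotone in the eigenvalue, and each winding number occurs exactly twice \cite{HWZ95}. So negative eigenvalues have winding at most $0$, and positive eigenvalues have winding at least $1$. It follows that a free end has Conley--Zehnder index $1$ if it is positive and $0$ if it is negative. The index formula \cite[(1.1)]{We10} now gives (3).

By Siefring's asymptotic formula \cite{Si08}, the difference of two distinct branches approaching the same orbit is governed by an eigenfunction, whose eigenvalue is negative at a positive end and positive at a negative end. (See \cite[Section 4.1]{We10} for the resulting intersection theory in the Morse--Bott case.) Thus there are finitely many intersections and singular points, and the ends form braids around the orbits. At positive ends, the writhes and linking numbers of these braids are at most $0$. At negative ends the linking numbers are at least $0$. A negative end of multiplicity $n$ has writhe at least $n-1$, since its writhe is a sum of $n-1$ winding numbers, one for each nontrivial deck transformation.

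Let $w_\pm$ be the total writhes of $C$, and let $\mathrm{lk}_\pm$ be the total linking numbers of $C$ with $C'$. We have shown that $w_+\le0$, $w_-\ge n_--s_-$ and $\mathrm{lk}_+\le0\le\mathrm{lk}_-$. Now (1) and (2) follow from positivity of intersections and the formulas \cite[Section 3]{Hu14}
\[
C\cdot C'=\#(C\cap C')-\mathrm{lk}_++\mathrm{lk}_-,\qquad
C\cdot C=c_1(C)-\chi(C)-w_++w_-+2\delta(C).
\]
Here $\chi(C)=2-2g-s_+-s_-$, and $\delta(C)\ge0$ vanishes exactly when $C$ is embedded.
\end{proof}

\subsection{Balanced cycles and their polygons}

\begin{defn}
A \emph{cycle} is a finite sum $\bC=\sum x_jC_j$ of simple curves in one target, with real coefficients $x_j\ge0$. For a cycle in $X\setminus L$ and a primitive $v\in\Gamma$, let $\ell_{\bC}(v)$ be the total multiplicity of its ends on the orbit family $v$, weighted by the $x_j$. The cycle is \emph{balanced} if $\sum_v\ell_{\bC}(v)\,v=0$.
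\end{defn}

A balanced cycle determines, up to translation, a possibly degenerate convex polygon $\Delta_{\bC}$, whose edge with outward normal $v$ has affine length $\ell_{\bC}(v)$. Its class in $H_2(X,L;\R)$ has zero boundary, so it lifts to a class $A_{\bC}\in H_2(X;\R)$. The lift is unique because $L$ is null-homologous. Recall that the mixed area $V$ of two convex polygons is defined by
\[
\area(K+K')=\area K+2V(K,K')+\area K',
\]
so that $V(K,K)=\area K$.

\begin{lem}\label{lem:mixed}
For balanced cycles $\bC,\bC'$ in $X\setminus L$,
\[
A_{\bC}\cdot A_{\bC'}=\bC\cdot\bC'+2V(\Delta_{\bC},\Delta_{\bC'}).
\]
\end{lem}

\begin{proof}
The balancing condition is rational, so by continuity and homogeneity we may assume that the coefficients are integers. Close up $\bC$ by a chain in $T^*L$, as follows. Continue each end by its orbit cylinder, which lies over a ray $\R_{\ge0}v$ in the $p$-plane, down to the zero section. Then add a $2$-chain in the zero section that cancels the boundary. The resulting closed cycle represents $A_{\bC}$.

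Do the same for $\bC'$, and translate its chain in the $p$-plane by a generic vector $p_0$. Near infinity this pushes each cylinder off along $\pm\partial_\varphi$. So $A_{\bC}\cdot A_{\bC'}-\bC\cdot\bC'$ is the intersection number of the two chains in $T^*L$.

The chains meet only over the points where a ray $\R_{>0}v$ crosses a ray $p_0+\R_{>0}v'$. Such a crossing contributes $\ell_{\bC}(v)\ell_{\bC'}(v')|\det(v,v')|$. The sign is positive because all the cylinders are holomorphic for the complex structure $\partial_{p_i}\mapsto\partial_{\theta_i}$. These contributions add up to $2V(\Delta_{\bC},\Delta_{\bC'})$ by the tropical Bernstein theorem \cite[Section 4.6]{MS15}. Indeed, they are the areas of the parallelograms in the mixed subdivision of $\Delta_{\bC}+\Delta_{\bC'}$ dual to the two stars of rays.
\end{proof}

\subsection{The three planes of the base diagram}

Let $H$ be the class of a line.

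\begin{prop}\label{prop:planes}
For every admissible $J$ on $\CP^2\setminus L$ there are $J$-holomorphic planes $P_1,P_2,P_3$ with $c_1(P_i)=1$, where $P_i$ is asymptotic to a simple orbit in the family $v_i$. The cycle $\bP=\sum\ell_iP_i$ is balanced, with $\Delta_{\bP}=\Delta$ and $A_{\bP}=H$.
\end{prop}

\begin{proof}
The second assertion follows from the first and \eqref{eq:lengths}.

Since $\Delta$ is equilateral, the perpendicular from the origin to the $i$-th edge ends in the interior of that edge and misses the cuts. Over it lies the surface $\{p=tv_i,\ \theta\in\R v_i\}$, which closes up smoothly at the edge, where the circle $v_i$ collapses. We obtain three disjoint embedded symplectic planes of area $\frac13$ in $\CP^2\setminus L$, which are orbit cylinders in $U$. They have $c_1=1$ by \eqref{eq:monotone}, and they are holomorphic for some admissible $J_0$.

Join $J_0$ to $J=J_1$ by a smooth path $J_\tau$ of admissible structures. We show that the set of $\tau$ for which three such planes exist is open and closed.

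\emph{Openness.} Lemma \ref{lem:mixed} gives $\bP\cdot\bP=H\cdot H-2\area\Delta=0$. All the numbers $P_i\cdot P_j$ are nonnegative by Lemma \ref{lem:adj}, so they vanish. Hence equality holds in Lemma \ref{lem:adj}(2), and each $P_i$ is embedded. By Wendl's criterion \cite[Theorem 1]{We10}, an immersed curve with Morse--Bott ends is regular if its index exceeds $2g-2$ plus the number of its ends of even Conley--Zehnder index. Here the index is $1$ and the bound is $-1$. So the planes are regular, and they persist for nearby $\tau$.

\emph{Closedness.} By SFT compactness \cite{BEHWZ}, a sequence of planes $P_i$ has a subsequence converging to a building of genus zero. It has a top level in $\CP^2\setminus L$, possibly some lower levels in $\R\times Y$, and one unmatched negative end. By \eqref{eq:monotone} every curve in the top level has $c_1\ge1$. So the top level contains exactly one curve $P$, and $c_1(P)=1$.

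Since the genus is zero, distinct punctures of $P$ are attached to distinct connected pieces of the rest of the building. A piece that does not contain the unmatched end would project to a null-homotopy of a closed geodesic of $L$, which is impossible. Hence $P$ has a single puncture, and its orbit is in the class $v_i$.
\end{proof}

\section{Upper bound for the relative Gromov area}\label{sec:upper}

Suppose that $\frac13<\lambda<c_G(\CP^2;L)$. Our aim is to prove that $\lambda<\frac13(1+\min(a,b,c)^{-2})$.

\subsection{Blowing up the ball}

Choose a closed symplectic ball of capacity greater than $\lambda$ in $\CP^2\setminus L$, and shrink $U$ so that its closure misses the ball. Fix an admissible $J$ that is standard on the ball. Let $X$ be the complex blow-up at the centre, with exceptional sphere $E$, and write $J$ also for the lifted structure.

For each $0<\kappa\le\lambda$ there is a symplectic form $\omega_\kappa$ on $X$ that is compatible with $J$, equals $\omega$ outside the ball, and gives $E$ area $\kappa$ \cite[Section 7.1]{McS17}. By \eqref{eq:monotone},
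\[
\omega_\kappa(\beta)=\tfrac13c_1(\beta)-(\kappa-\tfrac13)\,\beta\cdot E,\qquad\beta\in H_2(X,L).
\]
Taking $\kappa=\frac13$ and $\kappa=\lambda$, we find that every curve $C$ in $X\setminus L$ satisfies
\begin{equation}\label{eq:area}
c_1(C)\ge1,\qquad(3\lambda-1)\,C\cdot E<c_1(C).
\end{equation}

We record two consequences. First, the planes $P_i$ of Proposition \ref{prop:planes} miss the centre of the ball, since otherwise their proper transforms would have $c_1\le0$. We regard them as curves in $X\setminus L$ disjoint from $E$. Second,
\begin{equation}\label{eq:square}
C\cdot C\ge0\quad\text{for every simple curve }C\ne E\text{ in }X\setminus L .
\end{equation}
Indeed, by Lemma \ref{lem:adj}(2) a simple curve of negative square is closed, with $c_1=1$ and square $-1$. The only such class in $H_2(X)$ is that of $E$, and then $C=E$ by positivity of intersections.

\subsection{Disjoint curves from neck stretching}

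We use the following consequence of Taubes' theorem \cite{Ta96} and the wall crossing formula \cite{LL95}; see also \cite[Section 2]{Mc98}. Let $A=dH-eE$ with integers $d>e\ge0$, and put
\[
k=\tfrac12\big(A\cdot A+c_1(A)\big).
\]
For every compatible almost complex structure on $X$ and any $k$ points of $X$, there is a closed holomorphic curve in the class $A$ through these points. It may be reducible and may have multiple components.

\begin{prop}\label{prop:system}
For all integers $d>e\ge0$ there is a balanced cycle $\bC=\sum N_jC_j$ in $X\setminus L$ with $A_{\bC}=dH-eE$, where the $N_j$ are positive integers and the $C_j$ are distinct simple curves other than $E$, such that
\begin{enumerate}
\item $c_1(C_j)=1$ and $C_j\cdot C_j=n_-(C_j)-1$;
\item $C_i\cdot C_j=0$ for $i\ne j$;
\item $N_j=1$ whenever $C_j\cdot C_j>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $A$ and $k$ be as above. On $T^*L$ choose a compatible structure $J'$, equal to $\Jc$ on $\{|p|\ge1\}$, for which all simple curves meeting $\{|p|<1\}$ are regular. A generic choice has this property. By Sard's theorem we can then choose $k$ points in $\{|p|<1\}$ such that every simple curve through $k'\ge1$ of them has index at least $2k'$.

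Let $\varepsilon_\nu\to0$. Define $J_\nu$ on $X$ to be $J$ outside $\{|p|<\varepsilon_\nu\}$, and the pullback of $J'$ under $p\mapsto p/\varepsilon_\nu$ inside. This is a neck stretching sequence compatible with $\omega_{1/3}$. Take $J_\nu$-holomorphic curves in the class $A$ through the $k$ rescaled points.

Since $\omega_{1/3}$ is monotone, each of these curves has at most $c_1(A)$ components, counted with multiplicity. The class $B$ of a simple component satisfies $8B\cdot B\le c_1(B)^2\le c_1(A)^2$ by the Hodge index inequality, so its genus is bounded by adjunction. We may therefore pass to a subsequence and apply SFT compactness \cite{BEHWZ} to the components. After inserting orbit cylinders to align their levels, we obtain a building in the class $A$. It has a top level in $X\setminus L$, middle levels in $\R\times Y$, and a bottom level in $T^*L$ that contains the $k$ points.

Regard each level as a cycle with integer coefficients, by replacing covers with multiples of simple curves and discarding constant components. Extend $c_1$ and $n_\pm$ linearly, and put
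\[
I(\bB)=\bB\cdot\bB+c_1(\bB)+n_+(\bB)-n_-(\bB)
\]
for a cycle $\bB$. The terms $n_\pm$ of adjacent levels cancel, so
\begin{equation}\label{eq:total}
\sum_{\text{levels}}I=A\cdot A+c_1(A)=2k .
\end{equation}
For a level $\bB=\sum N_jC_j$ with distinct $C_j$ we have
\begin{equation}\label{eq:expand}
I(\bB)=\sum_jN_jI(C_j)+\sum_jN_j(N_j-1)\,C_j\cdot C_j+2\sum_{i<j}N_iN_j\,C_i\cdot C_j .
\end{equation}
For a simple curve, Lemma \ref{lem:adj}(2) gives
\begin{equation}\label{eq:Isimple}
I(C)\ge2c_1(C)+2g-2+2s_+ .
\end{equation}

A simple curve in $\R\times Y$ or $T^*L$ has $s_+\ge1$ by Stokes' theorem. It has at least two punctures, because no closed geodesic of $L$ is null-homologous. So it satisfies $C\cdot C\ge0$ and $I(C)\ge0$, and by \eqref{eq:expand} each middle level has $I\ge0$. In $T^*L$ the right side of \eqref{eq:Isimple} equals $\ind C$. By the choice of the points, the bottom level has $I\ge2k$. Hence \eqref{eq:total} shows that the top level has $I\le0$.

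Write the top level as $\bC+N_0E$, where $\bC$ does not contain $E$. From $A\cdot E=e$ we get $\bC\cdot E=e+N_0$, and so
\[
0\ge I(\bC+N_0E)=I(\bC)+N_0(2e+N_0+1).
\]
Every term in the expansion \eqref{eq:expand} of $I(\bC)$ is nonnegative, by \eqref{eq:area}, \eqref{eq:square}, \eqref{eq:Isimple} and Lemma \ref{lem:adj}(1). Therefore $N_0=0$ and all these terms vanish. This gives (2) and (3). The equation $I(C_j)=0$, together with \eqref{eq:Isimple}, gives (1). Finally, $\bC$ represents the image of $A$ in $H_2(X,L)$, so it is balanced and $A_{\bC}=A$.
\end{proof}

By (1), a curve $C_j$ of square zero has exactly one end, and this end is simple.

\subsection{A fourth curve}

We now let $d$ tend to infinity with $e$ fixed.

\begin{prop}\label{prop:four}
There are simple curves $Q_1,Q_2,Q_3,R$ in $X\setminus L$, each with $c_1=1$ and with a single, simple end, such that
\begin{enumerate}
\item the end of $Q_i$ is in the family $v_i$, and $Q_i\cdot E=0$;
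\item $R\cdot E\ge1$;
\item all intersection and self-intersection numbers among the four curves vanish.
\end{enumerate}
\end{prop}

\begin{proof}
Define the \emph{type} of a curve $C\ne E$ with $c_1(C)=1$ to be the pair $(\ell_C,\,C\cdot E)$. There are only finitely many types. Indeed, $0\le C\cdot E<1/(3\lambda-1)$ by \eqref{eq:area}. Also, by Stokes' theorem and the nonnegativity of $d\alpha$ on $\Jc$-curves, the area of $C\cap U$ is at least $\varepsilon\sum_v\ell_C(v)|v|$, while $\omega_{1/3}(C)=\frac13$.

Suppose that $C$ and $C'$ have the same type. The $v_i$ span the plane positively, so there is a nonnegative combination $\bB$ of the $P_i$ such that $C+\bB$ and $C'+\bB$ are balanced. These two cycles have the same polygon. They also have the same class, since a class in $H_2(X;\R)$ is determined by $c_1$ and its product with $E$. By Lemma \ref{lem:mixed}, their squares and their product all agree. Hence
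\begin{equation}\label{eq:sametype}
C\cdot C+C'\cdot C'=2\,C\cdot C' .
\end{equation}

In a cycle given by Proposition \ref{prop:system}, the square of a curve is determined by its type. By \eqref{eq:sametype} and properties (2) and (3) there, a type of positive square occurs at most once, counted with multiplicity. So the curves of positive square contribute at most a constant $M$ to $\bC\cdot E=e$, where $M$ is independent of $d$ and $e$. Fix an integer $e>M$. For $d>e$, let $\bC_d$ be a cycle as in Proposition \ref{prop:system}. Each $\bC_d$ then contains a curve of square zero that has positive intersection with $E$.

Let $N_\sigma(d)$ be the total multiplicity of the type $\sigma$ in $\bC_d$, so that $\sum_\sigma N_\sigma(d)=3d-e$. Pass to a sequence $d\to\infty$ along which the set $\Sigma$ of types occurring in $\bC_d$ is constant and each $N_\sigma(d)/d$ has a limit $x_\sigma$. Fix one member $\bC_{d_0}$ of this sequence. Choose in it a curve $C_\sigma$ of each type $\sigma\in\Sigma$, and put
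\[
\bC_\infty=\sum_{\sigma\in\Sigma}x_\sigma C_\sigma .
\]
The balancing condition, $c_1$ and the product with $E$ depend only on the types. So $\bC_\infty$ is balanced, $c_1(\bC_\infty)=3$ and $\bC_\infty\cdot E=0$, which means that its class is $H$. If $x_\sigma>0$, then $N_\sigma(d)$ is unbounded, so $C_\sigma\cdot C_\sigma=0$ and $C_\sigma\cdot E=0$. Together with Proposition \ref{prop:system}(2), this gives $\bC_\infty\cdot\bC_\infty=0$.

Let $\Delta'$ be the polygon of $\bC_\infty$. We have $\bC_\infty\cdot\bP\ge0$ by Lemma \ref{lem:adj}(1) and \eqref{eq:square}. Applying Lemma \ref{lem:mixed} twice, we obtain
\[
2\area\Delta'=1,\qquad 2V(\Delta',\Delta)=1-\bC_\infty\cdot\bP\le1 .
\]
Minkowski's inequality \cite[Section 7.2]{Schn14} states that $V(K,K')^2\ge\area K\cdot\area K'$ for plane convex bodies with interior points, with equality only if they are homothetic. Since $\area\Delta=\area\Delta'=\frac12$, the polygon $\Delta'$ is a translate of $\Delta$.

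Thus for each $i$ some $C_\sigma$ with $x_\sigma>0$ has its end in the family $v_i$. Call it $Q_i$. Let $R$ be a curve of $\bC_{d_0}$ with $R\cdot R=0$ and $R\cdot E\ge1$. All four curves belong to $\bC_{d_0}$ and have square zero, which gives (3).
\end{proof}

\subsection{The multiplicity of the fourth curve}

Put $m=R\cdot E\ge1$, and let $u\in\Gamma$ be the class of the end of $R$. It lies in the cone spanned by two of the normals, say
\[
u=xv_1+yv_2,\qquad x,y\in\mathbb Q_{\ge0}.
\]
By \eqref{eq:det}, $|\det(v_1,v_2)|=r^2$ for an entry $r$ of the triple.

\begin{lem}\label{lem:equations}
We have $x+y=m+1$ and $r^2xy=m^2$.
\end{lem}

\begin{proof}
For small $t>0$,
\[
\bB_t=\sum\ell_iQ_i+t(R-xQ_1-yQ_2)
\]
is a balanced cycle with $\bB_t\cdot\bB_t=0$. Its polygon is $\Delta$ with a corner cut off. The removed triangle, possibly degenerate, has sides of affine lengths $tx$ and $ty$ on the edges of $\Delta$, so its area is $\frac12t^2r^2xy$. Since $c_1(\bB_t)=3+t(1-x-y)$ and $\bB_t\cdot E=tm$, we have
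\[
A_{\bB_t}=\Big(1+\frac t3(m+1-x-y)\Big)H-tmE .
\]
Lemma \ref{lem:mixed} now gives
\[
\Big(1+\frac t3(m+1-x-y)\Big)^2-t^2m^2=1-t^2r^2xy
\]
for all small $t>0$. Compare the coefficients of $t$ and of $t^2$.
\end{proof}

These equations can be treated by the classical method of Vieta jumping.

\begin{lem}\label{lem:vieta}
Let $r,m$ be positive integers, and let $x,y$ be rational numbers with $x+y=m+1$ and $r^2xy=m^2$. Then $m\ge r^2$.
\end{lem}

\begin{proof}
The numbers $rx$ and $ry$ are rational roots of $z^2-r(m+1)z+m^2$, so they are positive integers. Their product is a square. Hence $rx=h\xi^2$ and $ry=h\eta^2$ for positive integers $h,\xi,\eta$ with $\gcd(\xi,\eta)=1$, and $m=h\xi\eta$. The first equation becomes
\[
hN=r,\qquad\text{where}\quad N=\xi^2+\eta^2-r\xi\eta .
\]
In particular $1\le N\le r$.

We claim that $N=1$. Among the coprime pairs of integers $\xi_0\ge\eta_0\ge0$ with $\xi_0^2+\eta_0^2-r\xi_0\eta_0=N$, choose one with least sum. Suppose that $\eta_0\ge1$, and put $\xi_1=r\eta_0-\xi_0$. The pair $(\eta_0,\xi_1)$ is coprime and solves the same equation. From $\xi_0\xi_1=\eta_0^2-N$ we get $\xi_1<\eta_0$. If $\xi_1<0$, then $N=\xi_1^2+\eta_0^2+r|\xi_1|\eta_0>r$, which is false. So $0\le\xi_1<\eta_0$, contradicting minimality. Thus $(\xi_0,\eta_0)=(1,0)$ and $N=1$.

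It follows that $h=r$. Since $(\xi^2-1)(\eta^2-1)\ge0$,
\[
\xi^2\eta^2\ge\xi^2+\eta^2-1=r\xi\eta .
\]
Therefore $\xi\eta\ge r$, and $m=r\xi\eta\ge r^2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:divisor}]
Let $a$ be the smallest entry of the triple. By Proposition \ref{prop:lower},
\[
\tfrac13<\lambda_a\le c_G(\CP^2\setminus D;L)\le c_G(\CP^2;L).
\]
Take any $\lambda$ with $\frac13<\lambda<c_G(\CP^2;L)$. By Proposition \ref{prop:four} and Lemmas \ref{lem:equations} and \ref{lem:vieta}, there is a curve $R$ with $c_1(R)=1$ and $R\cdot E\ge r^2\ge a^2$. Then \eqref{eq:area} gives $(3\lambda-1)a^2<1$, that is, $\lambda<\lambda_a$. Hence $c_G(\CP^2;L)\le\lambda_a$.
\end{proof}

\section{Discussion and further questions}\label{sec:discussion}

\subsection{Several balls}

Lee, Oh and Vianna also pack five balls of capacity $\frac13$ into the complement of each torus \cite[Section 6]{LOV}. Our argument uses that the blow-up is monotone, which remains true for up to eight balls. The equations of Lemma \ref{lem:equations}, however, would then involve several multiplicities.

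\begin{ques}
For $2\le n\le8$, what is the supremum of the $\lambda$ for which $n$ disjoint balls of capacity $\lambda$ embed into $\CP^2\setminus T_{a,b,c}$? On which entries of the triple does it depend?
\end{ques}

\subsection{Isotopy classes of balls}

Proposition \ref{prop:lower} applies to each of the three entries of the triple, and Lemma \ref{lem:equations} likewise singles out one corner of $\Delta$. This suggests that a ball of capacity above $\frac13$ remembers a corner.

\begin{ques}
Let $a<b<c$ and $\frac13<\lambda<\frac13(1+c^{-2})$. Are the three balls of capacity $\lambda$ given by Proposition \ref{prop:lower} pairwise non-isotopic in $\CP^2\setminus T_{a,b,c}$? How many isotopy classes of such balls are there?
\end{ques}

\end{document}
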